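\documentclass[letterpaper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\tv}{\mathrm{TV}}

\begin{document}
\title{Root reconstruction in Markov models on trees:\\
identifiability, arbitrary heights and error exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
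\maketitle

\begin{abstract}
Fan and Roch characterized consistent root reconstruction for continuous-time Markov chains on nested trees of bounded height by a ``big bang'' condition, assuming that distinct initial states never lead to the same distribution. They left open whether this assumption always holds. We show that it does not: there is an irreducible, nonexplosive, positive recurrent chain in which two rows of the transition matrix coincide from a finite time on. We identify the exact range of heights in which the big bang criterion is valid. For chains with positive rates, we give a weighted version of it that is necessary and sufficient on arbitrary trees. We also determine the optimal error up to a constant factor in the exponent. At bounded height it is governed by an explicit minimum cut. For the two-state symmetric chain it lies, on every tree, between $u/4$ and $2u^{1/4}$, where $u$ is a percolation probability.
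\end{abstract}

\section{Introduction}

\paragraph{Background}
A character evolving on a phylogeny is usually modeled by a Markov chain that runs down the edges of a rooted tree and splits into independent copies at each branching. The \textbf{root reconstruction problem} is to recover the initial state from the states at the leaves. The classical theory asks when one can do better than a blind guess on a very deep tree; see, e.g.,~\cite{EKPS,Sly}. Gascuel and Steel~\cite{GS} asked instead when the error probability tends to zero as leaves are added, that is, when reconstruction is \textbf{consistent}.

Fan and Roch~\cite{FR} answered this question for chains on countable state spaces and nested trees, under two assumptions:
\begin{enumerate}
\item[(i)] the heights of the trees are bounded;
\item[(ii)] the chain is \emph{initial-state identifiable}: at every time, the rows of its transition matrix are distinct.
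\end{enumerate}
Apart from a trivial case, consistency then holds if and only if the number of lineages at every positive depth tends to infinity. This is their \textbf{big bang condition}. They also gave upper bounds on the error.

Later work carried the criterion to continuous traits, still on nested trees of bounded height~\cite{HD,Vu}. Ho and Dinh~\cite{HD} showed that it fails without (i), already for the two-state symmetric chain, and asked what replaces it. As for (ii), it is proved in~\cite{FR} for reversible chains and for chains with bounded rates. The general case is left open there, with a pointer to the Markov group conjecture. Kmita and Lizama~\cite{KL} have recently proved that conjecture. By their theorem, when the rates are unbounded, disjointly supported initial laws can evolve into arbitrarily close laws. This does not decide whether the laws can become equal.

\paragraph{Main results}
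We show that (ii) can fail, and that the theorem of Fan and Roch is false without it. We then give the exact range of heights in which the big bang criterion holds, for nested and non-nested trees. For chains with positive rates we remove both (i) and (ii), by counting each lineage with a weight that measures the information it carries.

We also obtain matching upper and lower bounds on the error exponent. At bounded height, the logarithm of the optimal error is comparable to a minimum cut in the tree. At arbitrary height, we bound the error in terms of the probability that a percolation separates the root from the leaves. The two bounds match up to a power for the two-state symmetric chain. This gives an explicit answer to the question of Ho and Dinh for that chain, and a weighted big bang condition answers it for all chains with positive rates. The latter condition is not explicit: it involves Hellinger distances on subtrees. Example~\ref{ex:potts} shows that no single percolation probability can replace it in general.

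Our estimators are weighted sums of leaf observations, with weights given by a flow. This idea is due to Evans, Kenyon, Peres and Schulman~\cite{EKPS}, who used electrical currents and second moments. We use instead a flow read off from percolation, for which exponential moments can be controlled. Its construction is in the spirit of the recursions of Lyons~\cite{Lyons}, Marchal~\cite{Marchal} and Pemantle and Peres~\cite{PP}.

\paragraph{Organization}
Sections~\ref{sec:defs} and~\ref{sec:results} contain the definitions and statements. Section~\ref{sec:cuts} collects the facts about trees. Lower and upper bounds on the error are proved in Sections~\ref{sec:imposs} and~\ref{sec:bounds}, and the consistency criteria in Section~\ref{sec:consistency}. The counterexample is built in Section~\ref{sec:ident}, which can be read on its own.

\subsection{Basic definitions}\label{sec:defs}

\paragraph{Markov chains on trees}
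A tree $T$ is finite, is rooted at $\rho$, has at least one edge, and has positive edge lengths $\ell_e$. We regard edges as segments and write $\int_T d\gamma$ for integration with respect to length. The \emph{depth} $\ell_\gamma$ of a point $\gamma$ is its distance from $\rho$, and the \emph{height} of $T$ is the largest depth. The set of leaves is $\partial T$. We write $T_v$ for the part of $T$ below a vertex $v$, and $T_e$ for the edge $e$ together with everything below it. Non-root vertices with exactly one child play no role in the model. We assume there are none, except when we insert them explicitly.

A \emph{chain} is a standard stochastic transition function $\bP_t=(p_{ij}(t))$ on a countable set $\cS$, with a stable and conservative $Q$-matrix $(q_{ij})$. Let $q_i=-q_{ii}$ and let $\bp^i(t)$ be the $i$-th row of $\bP_t$. We use two standard facts~\cite{Anderson}: $p_{ii}(t)\ge e^{-q_it}$, and $p_{ij}(t)$ is either positive for all $t>0$ or zero for all $t>0$. Let $\cD_i$ be the set of $j$ for which it is positive. The chain is \emph{uniform} if $q^*=\sup_i q_i$ is finite. For $i\ne j$ put
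\[
\Delta_{ij}(t)=\|\bp^i(t)-\bp^j(t)\|_\tv,\qquad
\tau_{ij}=\inf\{t:\Delta_{ij}(t)=0\}\in(0,\infty].
\]
The function $\Delta_{ij}$ is continuous and nonincreasing, so $\Delta_{ij}(t)>0$ exactly when $t<\tau_{ij}$. Assumption (ii) says that all $\tau_{ij}$ are infinite.

The chain is run from the root to the leaves, independently on different edges given their initial states. Let $X_\gamma$ be the state at $\gamma$. We write $\P^i$ and $\E^i$ when $X_\rho=i$, and $\cL^i_T$ for the resulting law of the leaf states.

\paragraph{Root reconstruction}
For a prior $\pi$ on the root state, let $\err_\pi(T)$ be the smallest error probability of an estimator of $X_\rho$ based on the leaf states. Consistent reconstruction on a sequence of trees $\{T^k\}_k$ means that $\err_\pi(T^k)\to0$. Two root states are compared through
\[
O_{ij}(T)=1-\|\cL^i_T-\cL^j_T\|_\tv=\sum_\sigma \cL^i_T(\sigma)\wedge\cL^j_T(\sigma),
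\qquad
B_{ij}(T)=\sum_\sigma\sqrt{\cL^i_T(\sigma)\cL^j_T(\sigma)}.
\]
Thus $1-B_{ij}$ is a squared Hellinger distance. Recall that $B_{ij}^2/2\le O_{ij}\le B_{ij}$, and that $B_{ij}(T)$ is the product of $B_{ij}(T_e)$ over the edges $e$ at the root.

A \emph{pair} is a choice of two distinct states in the support of $\pi$. As in~\cite{FR}, \emph{downstream disjointness} means that $\cD_i\cap\cD_j=\emptyset$ for every pair. This is the trivial case, in which any leaf reveals the root state.

\paragraph{Big bang conditions}
Let $n_s(T)=\infty$ if some leaf has depth at most $s$. Otherwise let $n_s(T)$ be the number of points at depth $s$.

\begin{definition}[Big bang condition]
The sequence $\{T^k\}_k$ satisfies the big bang condition if $n_s(T^k)\to\infty$ for every $s>0$.
\end{definition}

Fan and Roch count instead the leaves of the tree truncated at depth $s$. For nested trees, where each tree is obtained from the previous one by attaching new branches, the two conditions agree. Indeed, their count is at most $n_s$ and is nondecreasing in $k$. If it stays bounded, then only finitely many leaves ever appear at depth at most $s$, and $n_{s'}(T^k)$ stays bounded for all small $s'$.

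A \emph{stem} is a closed connected set of points containing the root. If it contains no leaf, its complement splits into \emph{branches}, each of which is a tree rooted at its point of attachment. Let $N^\epsilon_{ij}(T)=\infty$ if some leaf has depth at most $\epsilon$. Otherwise let
\[
N^\epsilon_{ij}(T)=\sup_S\ \sum_{T'\text{ branch of }S}\bigl(1-B_{ij}(T')\bigr),
\]
where $S$ ranges over stems of total length at most $\epsilon$. This quantity is nondecreasing in $\epsilon$.

\begin{definition}[Weighted big bang condition]
The sequence $\{T^k\}_k$ satisfies the weighted big bang condition if $N^\epsilon_{ij}(T^k)\to\infty$ for every $\epsilon>0$ and every pair $i,j$.
\end{definition}

\paragraph{Cuts and percolation}
A \emph{cutset} is a set of edges containing exactly one edge of each path from the root to a leaf. For a tree of height at most $h$, define
\[
\kappa_h(T)=\min_{\Pi\text{ cutset}}\ \sum_{e\in\Pi}\Bigl(1+\log\frac{h}{\ell_e}\Bigr)\ \ge 1.
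\]
For $\beta>0$, delete each edge $e$ independently with probability $1-e^{-\beta\ell_e}$. Let $u_\beta(T)$ be the probability that no leaf remains connected to the root. Both quantities are computed by one pass from the leaves to the root. For instance, if $w$ is the lower end of $e$, then
\begin{equation}\label{eq:u}
u_\beta(T_e)=1-e^{-\beta\ell_e}\bigl(1-u_\beta(T_w)\bigr),\qquad
u_\beta(T_w)=\prod_{e'\text{ out of }w}u_\beta(T_{e'}),
\end{equation}
except that $u_\beta(T_w)=0$ when $w$ is a leaf.

\subsection{Statements of main results}\label{sec:results}

No sequence of trees below is assumed to be nested.

\begin{theorem}[Consistent root reconstruction: exact conditions]\label{thm:main}
Fix a chain and a prior for which downstream disjointness fails.
\begin{enumerate}
\item[(a)] On any sequence of trees, consistency implies the big bang condition.
\item[(b)] Let $h>0$. The big bang condition implies consistency for all sequences of trees of height at most $h$ if and only if $h<\tau_{ij}$ for every pair $i,j$.
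\item[(c)] Suppose that $q_{ij}>0$ for every pair $i,j$. Then, on any sequence of trees, consistency is equivalent to the weighted big bang condition.
\end{enumerate}
\end{theorem}

For nested trees, part (a) and the ``if'' half of (b) are given by the arguments of~\cite{FR}. The next theorem shows that the restriction in (b) is a real one.

\begin{theorem}[Failure of initial-state identifiability]\label{thm:counter}
For every $\tau\in(0,\infty)$ there is a nonexplosive, positive recurrent chain on a countable set, with $q_{ij}>0$ for all $i\ne j$, that has two distinct states $a,b$ such that
\[
\bp^a(t)=\bp^b(t)\quad\Longleftrightarrow\quad t\ge\tau.
\]
\end{theorem}

For this chain, stars with $k$ edges of length $\tau$ are nested, have bounded height and satisfy the big bang condition. Yet their leaves have the same law under $\P^a$ and $\P^b$. We turn to the size of the error.

\begin{theorem}[Bounded height: the error exponent]\label{thm:exp}
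Fix a chain, $h>0$, states $i\ne j$, and a positive number $q\ge q_i\vee q_j$. Every tree of height at most $h$ satisfies
\begin{equation}\label{eq:pair-upper}
O_{ij}(T)\le 2\,u_q(T)^{\Delta_{ij}(h)^2/16}.
\end{equation}
Suppose further that the chain is nonexplosive, that $\cD_i\cap\cD_j\ne\emptyset$ and that $h<\tau_{ij}$. Then there are $c,C>0$, not depending on $T$, such that
\begin{equation}\label{eq:exponent}
e^{-C\kappa_h(T)}\le O_{ij}(T)\le e^{-c\,\kappa_h(T)}.
\end{equation}
For a nonexplosive chain, bounds of the form~\eqref{eq:exponent} also hold for $\err_\pi(T)$, provided $\pi$ has finite support, downstream disjointness fails, and $h<\tau_{ij}$ for every pair.
\end{theorem}

For example, \eqref{eq:exponent} applies to any two sequences in the TKF91 insertion-deletion model~\cite{TKF} with positive nucleotide frequencies. That chain is nonexplosive, all its states lead to the empty sequence, and it satisfies (ii) by~\cite{FR}.

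\begin{example}[Several pinched stars]
Let the root have $d$ children at depth $s\le1/2$, each carrying $m\ge2$ leaves at depth $1$. For a finite irreducible chain and a prior of full support, Theorem~\ref{thm:exp} gives
\[
\log(1/\err_\pi)\asymp d\,\min\{m,\log(1/s)\}.
\]
The bounds in~\cite[Theorem 2]{FR} are of the form $Ct+C\exp(-c\,n_t(T))$, with $t$ free. When $d=m=\lceil\log(1/s)\rceil$ they give no better than $e^{-O(d)}$, while the true error is $e^{-\Theta(d^2)}$.
\end{example}

\begin{theorem}[Arbitrary height: percolation bounds]\label{thm:perc}
The following hold for every tree $T$.
\begin{enumerate}
\item[(a)] For a uniform chain with $q^*>0$, there is an estimator $F$ with
\[
\sup_{i\in\cS}\P^i[F\ne i]\le 2\,u_{4q^*}(T)^{1/4}.
\]
\item[(b)] For a finite irreducible chain, there are $\alpha,C>0$, depending only on the chain, such that $O_{ij}(T)\ge u_\alpha(T)^C$ for all $i\ne j$.
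\item[(c)] For the two-state chain with $q_{12}=q_{21}=q>0$ and the uniform prior,
\[
\tfrac14\,u_{4q}(T)\le\err_\pi(T)\le 2\,u_{4q}(T)^{1/4}.
\]
\end{enumerate}
\end{theorem}

The constants in (a) depend neither on the height nor on the number of states. The lower bound in (c) is a known instance of information percolation~\cite{AB,PW}; we include its short proof.

\begin{corollary}[Consistency at arbitrary height]\label{cor}
Let $\{T^k\}_k$ be any sequence of trees, and consider priors that are not point masses.
\begin{enumerate}
\item[(a)] For the two-state symmetric chain with rate $q$, consistency holds if and only if $u_{4q}(T^k)\to0$.
\item[(b)] Consistency holds for every uniform chain and prior if and only if $u_\beta(T^k)\to0$ for every $\beta>0$.
\item[(c)] Consistency holds for some finite irreducible chain and prior if and only if $u_\beta(T^k)\to0$ for some $\beta>0$.
\end{enumerate}
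\end{corollary}

Part (a) can also be assembled from~\cite{EKPS,Marchal} and information percolation. That route yields an error bound that is only inversely proportional to an effective conductance.

\begin{example}[No single percolation rate in general]\label{ex:potts}
Consider the Potts chain on $n\ge5$ states, which resamples its state uniformly at rate $\lambda$. Suppose that consistency under the uniform prior were equivalent to $u_\beta(T^k)\to0$. On a star with $k$ leaves at depth $t_k\to\infty$, the two conditions read $ke^{-2\lambda t_k}\to\infty$ and $ke^{-\beta t_k}\to\infty$. Hence $\beta=2\lambda$.

By~\cite{Sly}, there are $d$ and $\ell$ with $de^{-2\lambda\ell}<1$ such that, on complete $d$-ary trees with edge length $\ell$, the distances $\|\cL^i_T-\cL^j_T\|_\tv$ stay bounded away from $0$ as the depth grows. Form $T^k$ by joining at the root $k$ such trees with $k$ levels. Then $B_{ij}(T^k)\to0$, so reconstruction is consistent. But $1-u_{2\lambda}(T^k)\le k(de^{-2\lambda\ell})^k\to0$, a contradiction.
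\end{example}

\section{Cuts and flows}\label{sec:cuts}

\subsection{Minimum cuts}

\begin{lemma}[Big bang and minimum cut]\label{lem:bb}
If trees $T^k$ of height at most $h$ satisfy the big bang condition, then $\kappa_h(T^k)\to\infty$.
\end{lemma}

\begin{proof}
Suppose $\kappa_h(T)\le K$ and put $s=he^{-K}$. An optimal cutset has at most $K$ edges, each longer than $s$. So all leaves are deeper than $s$, and every point at depth $s$ lies above the lower end of a cutset edge. Distinct points give distinct edges. Hence $n_s(T)\le K$.
\end{proof}

\begin{lemma}[Percolation and minimum cut]\label{lem:perc-cut}
There is $c>0$, depending only on $\beta h$, such that $u_\beta(T)\le e^{-c\kappa_h(T)}$ for every tree of height at most $h$.
\end{lemma}

\begin{proof}
Let $b=\beta h$, and choose $c\in(0,1/2]$ so small that
\begin{equation}\label{eq:c}
be^2\exp\bigl(-e^{-b}/(2c)\bigr)\le1-e^{-c}.
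\end{equation}
Write $u_e=u_\beta(T_e)$ and $\kappa_e=\kappa_h(T_e)$. We show by induction from the leaves that $u_e\le e^{-c(\kappa_e+1)}$. Multiplying over the edges at the root then gives the lemma.

A fixed path to a leaf survives with probability at least $e^{-b}$, so $u_e\le\exp(-e^{-b})$. This settles the case $c(\kappa_e+1)\le e^{-b}$. Suppose now that $c(\kappa_e+1)>e^{-b}$. Since $\{e\}$ is a cutset of $T_e$, we have $\beta\ell_e\le be^{1-\kappa_e}$. If $e$ does not end at a leaf, it is followed by at least two edges $e'$, and $\sum_{e'}\kappa_{e'}\ge\kappa_e$. By induction, $\prod_{e'}u_{e'}\le e^{-c(\kappa_e+2)}$. In either case~\eqref{eq:u} gives
\[
u_e\le be^{1-\kappa_e}+e^{-c(\kappa_e+2)}
=e^{-c(\kappa_e+1)}\Bigl(be^2e^{-(1-c)(\kappa_e+1)}+e^{-c}\Bigr).
\]
The last factor is at most $1$ by~\eqref{eq:c}.
\end{proof}

\subsection{The percolation flow}

A \emph{flow} $W$ assigns a weight $W_x\ge0$ to each leaf $x$. We write $W_e$ and $W_\gamma$ for the total weight below an edge or a point, and $|W|$ for the sum of all weights. Throughout,
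\[
\phi(z)=e^z-1-z\ge0.
\]
This function is increasing on $[0,\infty)$. From its power series,
\begin{equation}\label{eq:phi}
\phi(-z)\le\phi(z),\qquad\phi(\eta z)\le\eta^2\phi(z)\qquad(z\ge0,\ 0\le\eta\le1).
\end{equation}

\begin{lemma}[Percolation flow]\label{lem:flow}
For every tree $T$ and $\beta>0$ there is a flow with
\[
|W|=\log\frac1{u_\beta(T)}\qquad\text{and}\qquad
\beta\int_T\phi\bigl(W_\gamma e^{\beta\ell_\gamma/2}\bigr)\,d\gamma\le|W|.
\]
\end{lemma}

\begin{proof}
Let $y(\gamma)=-\log u_\beta(T_\gamma)$, where $T_\gamma$ is the part of $T$ below $\gamma$, and let $y_e=-\log u_\beta(T_e)$. By~\eqref{eq:u}, $y(v)$ is the sum of $y_e$ over the edges out of $v$. Also by~\eqref{eq:u}, the derivative of $y$ with respect to depth along an edge is
\[
y'=\beta(e^y-1),
\]
and $y\to\infty$ at each leaf. Send the amount $y(\rho)$ from the root, and split it at each vertex in proportion to the numbers $y_e$. This defines a flow with $|W|=y(\rho)$.

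On the interior of the edges, set $R(\gamma)=W_\gamma e^{\beta\ell_\gamma}/y(\gamma)$. Consider a path from the root to a leaf. By the splitting rule, $R$ extends continuously across its vertices. It equals $1$ at the root, tends to $0$ at the leaf, and satisfies $R'=-\beta R\,\phi(y)/y$. Hence $R\le1$, and the integral of $\beta R\,\phi(y)/y$ along the path is $1$. Multiply by the weight of the leaf and sum over leaves. Using $W_\gamma=Rye^{-\beta\ell_\gamma}$, we get
\[
|W|=\beta\int_T W_\gamma R\,\frac{\phi(y)}{y}\,d\gamma=\beta\int_T R^2e^{-\beta\ell_\gamma}\phi(y)\,d\gamma.
\]
Finally, $W_\gamma e^{\beta\ell_\gamma/2}=\eta y$ with $\eta=Re^{-\beta\ell_\gamma/2}\le1$, and~\eqref{eq:phi} concludes the proof.
\end{proof}

Keeping only the quadratic term of $\phi$ bounds $\log(1/u_\beta)$ by twice an effective conductance, as in~\cite{Marchal}. The higher terms are what give exponential error bounds.

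\section{Impossibility of reconstruction}\label{sec:imposs}

\subsection{Reduction to pairs}

The following is essentially~\cite[Lemmas 2 and 3]{FR}.

\begin{lemma}[Information-theoretic bounds]\label{lem:info}
For any $i\ne j$ and any nonempty finite $\Lambda\subseteq\cS$,
\[
(\pi(i)\wedge\pi(j))\,O_{ij}(T)\le\err_\pi(T)\le\pi(\Lambda^c)+\sum_{l\ne l'\in\Lambda}O_{ll'}(T).
\]
In particular, consistency holds if and only if $O_{ij}(T^k)\to0$ for every pair $i,j$.
\end{lemma}

\begin{proof}
On each leaf configuration, an estimator misses at least one of $i$ and $j$. This gives the lower bound. Under $\P^l$, the maximum likelihood estimator over $\Lambda$ returns $l'$ with probability at most $O_{ll'}(T)$. This gives the upper bound.
\end{proof}

\subsection{Coalescence on a cutset}

\begin{lemma}[Cutset bound]\label{lem:cutset}
Let $\Pi$ be a cutset of $T$, where vertices with one child are allowed, and let $L$ be the total length of the edges above $\Pi$. For states $i\ne j$ and $l$, put $\omega(t)=p_{il}(t)\wedge p_{jl}(t)$. Then
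\[
O_{ij}(T)\ge e^{-(q_i\vee q_j)L}\prod_{e\in\Pi}\omega(\ell_e).
\]
\end{lemma}

\begin{proof}
Consider the event that the lower ends of all edges of $\Pi$ are in state $l$. It occurs if the root state is kept at all vertices above $\Pi$ and then replaced by $l$ along each edge of $\Pi$. So its probability is at least the right-hand side under both $\P^i$ and $\P^j$. Given this event, the law of the leaf states does not depend on the root state.
\end{proof}

\begin{prop}[Necessity of the big bang condition]\label{prop:nec}
If $\cD_i\cap\cD_j\ne\emptyset$ and the big bang condition fails, then $\limsup_k O_{ij}(T^k)>0$.
\end{prop}

\begin{proof}
There are $s>0$ and an integer $K$ such that $n_s(T^k)\le K$ for infinitely many $k$. Such a tree has at most $K-1$ non-root vertices of depth less than $s$, because each adds a lineage. So some interval of depths $(t,t+s/K)\subseteq(0,s)$ contains no vertex. Insert vertices at its two ends. This produces a cutset of at most $K$ edges of length $s/K$, with $L\le Ks$. Apply Lemma~\ref{lem:cutset} with $l\in\cD_i\cap\cD_j$.
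\end{proof}

\begin{prop}[Minimum cut lower bound]\label{prop:cut-lower}
Suppose the chain is nonexplosive and $\cD_i\cap\cD_j\ne\emptyset$. For every $h$ there is $C$ such that $O_{ij}(T)\ge e^{-C\kappa_h(T)}$ for all trees of height at most $h$.
\end{prop}

\begin{proof}
Let $l\in\cD_i\cap\cD_j$. Since the chain is nonexplosive, $l$ can be reached from both $i$ and $j$ by at most $r$ jumps of positive rate, for some $r$. Following these jumps shows that $\omega(t)\ge c_0(t/h)^r$ for $t\le h$, with $c_0>0$. For an optimal cutset $\Pi$ we have $L\le h|\Pi|$. Lemma~\ref{lem:cutset} gives
\[
O_{ij}(T)\ge\prod_{e\in\Pi}c_0e^{-(q_i\vee q_j)h}(\ell_e/h)^r\ge e^{-C\kappa_h(T)}.\qedhere
\]
\end{proof}

\subsection{Trees of arbitrary height}

When a chain can forget its state in a single jump, a comparison with percolation is standard; see~\cite{MS}. In general several jumps are needed, and they may occur on different edges.

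\begin{proof}[Proof of Theorem~\ref{thm:perc}(b)]
Run two copies of the chain, independently until they meet and together afterwards. Let $G$ be the generator of this chain on $\cS^2$. Let $\bar r$ be its largest exit rate and $\mu\le\bar r$ its smallest positive jump rate. Let $g_z$ be $\bar r$ times the expected meeting time from $z\in\cS^2$, which is finite by irreducibility. Put $C=\max_z g_z$ and $\alpha=\mu/C$.

Off the diagonal, $\sum_{z'}G_{zz'}(g_z-g_{z'})=\bar r$. Hence some $z'$ has $G_{zz'}\ge\mu$ and $g_z-g_{z'}\ge1$. For $y>0$ it follows that
\[
\sum_{z'}G_{zz'}\bigl(e^{(g_z-g_{z'})y}-1\bigr)\ge\bar ry+\mu\phi(y)\ge\mu(e^y-1)\ge\alpha g_z(e^y-1).
\]
With $u=e^{-y}$, this reads
\begin{equation}\label{eq:sub}
\sum_{z'}G_{zz'}u^{g_{z'}}\ge\alpha(1-u)\,g_zu^{g_z-1}.
\end{equation}
On the diagonal both sides of~\eqref{eq:sub} vanish. Fix $u_0\in[0,1)$, and set $u(t)=1-e^{-\alpha t}(1-u_0)$ and $f_t(z)=u(t)^{g_z}$, with $0^0=1$. By~\eqref{eq:sub}, $\partial_tf_t\le Gf_t$ for $t>0$. So $t\mapsto e^{(\ell-t)G}f_t$ is nonincreasing on $[0,\ell]$, and
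\begin{equation}\label{eq:edge-sub}
f_\ell\le e^{\ell G}f_0.
\end{equation}

Now run the coupled chain on $T$. Let $\psi_v(z)$ be the probability that the two copies agree at all leaves of $T_v$, given the state $z$ at $v$. We claim that $\psi_v(z)\ge u_\alpha(T_v)^{g_z}$. At a leaf, both sides are the indicator of the diagonal. By~\eqref{eq:edge-sub} and~\eqref{eq:u}, the inequality passes up an edge. Both sides are multiplicative at a vertex. The claim follows by induction, and $O_{ij}(T)\ge\psi_\rho(i,j)\ge u_\alpha(T)^C$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:perc}(c)]
Label the states $\pm1$. Let $m$ be the posterior mean of the root state and put $U(T)=\E[1-m^2]$. We show that $U(T)\ge u_{4q}(T)$. This suffices, since $\err_\pi=\E[1-|m|]/2\ge U/4$.

At a leaf, $U=0$. Passing up an edge multiplies $m$ by $e^{-2q\ell_e}$, so $U$ obeys the first relation in~\eqref{eq:u} with $\beta=4q$. Next, join two trees at their roots, and let $m_1,m_2\in(-1,1)$ be the corresponding posterior means. Then $m=(m_1+m_2)/(1+m_1m_2)$. The joint law of the leaf states has density $1+m_1m_2$ with respect to the product of its two marginals. Writing $\E_\otimes$ for expectation under that product,
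\[
U=\E_\otimes\frac{(1-m_1^2)(1-m_2^2)}{1+m_1m_2}\ge\E_\otimes\bigl[(1-m_1^2)(1-m_2^2)(1-m_1m_2)\bigr]=U_1U_2,
\]
because $m_1$ is symmetric. Induction completes the proof.
\end{proof}

\section{Error bounds}\label{sec:bounds}

\subsection{General chains}

The next lemma involves only the exit rate of the root state. This is what allows unbounded rates.

\begin{lemma}[Exponential moments]\label{lem:mgf}
Let $W$ be a flow, let $f_x:\cS\to[0,1]$ for $x\in\partial T$, and let $Z=\sum_xW_xf_x(X_x)$. For all $i\in\cS$ and $\eta\in\mathbb{R}$,
\[
\log\E^ie^{\eta(Z-\E^iZ)}\le q_i\sum_e\ell_e\,\phi(|\eta|W_e).
\]
\end{lemma}

\begin{proof}
For a vertex $v$, let $Z_v$ be the part of the sum coming from the leaves of $T_v$. Put
\[
\mu_v=\E[Z_v\mid X_v=i],\qquad M_v=\E\bigl[e^{\eta(Z_v-\mu_v)}\mid X_v=i\bigr].
\]
Then $M_v\ge1$ by Jensen's inequality, with equality at the leaves.

Fix an edge $e=(v,w)$ and condition on $X_v=i$. The event $J=\{X_w\ne i\}$ has probability at most $q_i\ell_e$. Let $Y=\eta(Z_w-\mu_w)$. Both $Z_w$ and $\mu_w$ lie in $[0,W_e]$, so $|Y|\le|\eta|W_e$. Moreover $\E Y=\E[Y;J]$. Since $M_w\ge1$,
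\[
\E e^Y=\P[J^c]M_w+\E[e^Y;J]\le M_w\bigl(1+\E[e^Y-1;J]\bigr)\le M_w\exp\bigl(\E[e^Y-1;J]\bigr).
\]
Therefore
\[
\E e^{Y-\E Y}\le M_w\exp\bigl(\E[\phi(Y);J]\bigr)\le M_w\exp\bigl(q_i\ell_e\,\phi(|\eta|W_e)\bigr).
\]
By conditional independence, $M_v$ is the product of the left-hand sides over the edges out of $v$. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Let $\Delta=\Delta_{ij}(h)$, and let $W$ be the flow of Lemma~\ref{lem:flow} with $\beta=q$. For each leaf $x$, let $f_x$ be the indicator of a set to which $\bp^i(\ell_x)$ gives at least $\Delta$ more mass than $\bp^j(\ell_x)$ does. Then $\E^iZ-\E^jZ\ge\Delta|W|$. For $|\eta|\le1$, Lemma~\ref{lem:flow} and~\eqref{eq:phi} give
\[
q\sum_e\ell_e\,\phi(|\eta|W_e)\le\eta^2|W|.
\]
Test $i$ against $j$ by comparing $Z$ with $(\E^iZ+\E^jZ)/2$. By Lemma~\ref{lem:mgf} with $\eta=\pm\Delta/4$, each of the two error probabilities is at most
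\[
\exp\Bigl(-\frac{\Delta}{4}\cdot\frac{\Delta|W|}{2}+\frac{\Delta^2}{16}|W|\Bigr)=u_q(T)^{\Delta^2/16}.
\]
Their sum is at least $O_{ij}(T)$. This proves~\eqref{eq:pair-upper}.

If $\Delta>0$, Lemma~\ref{lem:perc-cut} now gives $O_{ij}(T)\le2e^{-c_1\kappa_h(T)}$ with $c_1>0$. Looking at a single leaf gives $O_{ij}(T)\le1-\Delta$. A weighted geometric mean of these two bounds removes the factor $2$ and yields the upper bound in~\eqref{eq:exponent}. The lower bound is Proposition~\ref{prop:cut-lower}.

For $\err_\pi$, apply Lemma~\ref{lem:info} with $\Lambda$ the support of $\pi$. The prefactors are removed as above, using $\err_\pi\le1-\max_i\pi(i)$ for the upper bound and $\kappa_h\ge1$ for the lower bound.
\end{proof}

\subsection{Uniform chains: minimax error bound}

To avoid a union bound over states, we estimate the whole indicator vector of the root state in $\ell^2(\cS)$. The tool is an inequality of Pinelis~\cite{Pinelis}, whose proof we recall.

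\begin{lemma}[Pinelis]\label{lem:pinelis}
If $z\in\ell^2$ and $\xi$ is a bounded, centered random vector in $\ell^2$, then
\[
\E\cosh\|z+\xi\|_2\le\bigl(1+\E\phi(\|\xi\|_2)\bigr)\cosh\|z\|_2.
\]
\end{lemma}

\begin{proof}
The function $g(s)=\cosh\|z+s\xi\|_2$ is smooth. It satisfies $g''\le\|\xi\|_2^2\,g$, because $(\sinh r)/r\le\cosh r$. Also $g(s)\le e^{s\|\xi\|_2}g(0)$ for $s\ge0$. Taylor's formula gives $g(1)\le g(0)+g'(0)+g(0)\phi(\|\xi\|_2)$. Since $g'(0)$ is linear in $\xi$, it has mean zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perc}(a)]
The matrix $Q$ acts on row vectors in $\ell^1(\cS)$ with norm $2q^*$. So $\bP_t=e^{tQ}$, and $e^{-tQ}$ has norm at most $e^{2q^*t}$ and preserves the sum of the coordinates. Let $W$ be the flow of Lemma~\ref{lem:flow} with $\beta=4q^*$. With $\delta_l$ the unit vector at $l$, put
\[
M_\gamma=\delta_{X_\gamma}e^{-\ell_\gamma Q},\qquad Z=\sum_{x\in\partial T}W_xM_x.
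\]
The coordinates of $Z$ sum to $|W|>0$. Let $F$ be the index of a largest one.

Fix the root state $i$ and let $D=(Z-|W|\delta_i)/\sqrt2$. Cut the edges into segments shorter than $1/q^*$, and list the segments so that each comes after those above it. Since $W$ is a flow, $D$ is a sum with one term per segment. For a segment from $\gamma$ to $\gamma'$, of length $t$ and inside the edge $e$, this term is
\[
\xi=\frac{W_e}{\sqrt2}(M_{\gamma'}-M_\gamma)=\frac{W_e}{\sqrt2}\bigl(\delta_{X_{\gamma'}}-\delta_{X_\gamma}\bP_t\bigr)e^{-\ell_{\gamma'}Q}.
\]
It is centered given the states at the ends of the earlier segments. A vector $\bv$ whose coordinates sum to zero has $\|\bv\|_2\le\|\bv\|_1/\sqrt2$. Hence
\[
\|\xi\|_2\le\theta\,\bigl(1-p_{X_\gamma X_{\gamma'}}(t)\bigr),\qquad\text{where }\theta=W_e\,e^{2q^*\ell_{\gamma'}}.
\]
So $\|\xi\|_2\le\theta$ always, and $\|\xi\|_2\le\theta q^*t$ unless $X_{\gamma'}\ne X_\gamma$. The latter event has conditional probability at most $q^*t$. By~\eqref{eq:phi}, the conditional mean of $\phi(\|\xi\|_2)$ is at most $q^*t(1+q^*t)\phi(\theta)$.

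Apply Lemma~\ref{lem:pinelis} to each segment in turn, and let the mesh tend to zero. By Lemma~\ref{lem:flow},
\[
\E^i\cosh\|D\|_2\le\exp\Bigl(q^*\int_T\phi\bigl(W_\gamma e^{2q^*\ell_\gamma}\bigr)\,d\gamma\Bigr)\le e^{|W|/4}.
\]
If $F\ne i$, then $D_F-D_i\ge|W|/\sqrt2$, and so $\|D\|_2\ge|W|/2$. By Markov's inequality,
\[
\P^i[F\ne i]\le\frac{e^{|W|/4}}{\cosh(|W|/2)}\le2e^{-|W|/4}=2\,u_{4q^*}(T)^{1/4}.\qedhere
\]
\end{proof}

The upper bound in Theorem~\ref{thm:perc}(c) is a special case, so Theorem~\ref{thm:perc} is proved.

\section{Consistent root reconstruction}\label{sec:consistency}

\subsection{The big bang and percolation criteria}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
Part (a) follows from Proposition~\ref{prop:nec} and Lemma~\ref{lem:info}.

For (b), suppose that $h<\tau_{ij}$ for every pair, and that trees $T^k$ of height at most $h$ satisfy the big bang condition. By Lemmas~\ref{lem:bb} and~\ref{lem:perc-cut}, $u_q(T^k)\to0$ for every $q>0$. Then~\eqref{eq:pair-upper} gives $O_{ij}(T^k)\to0$ for every pair, and Lemma~\ref{lem:info} gives consistency. Conversely, suppose $h\ge\tau_{ij}$ for some pair. Stars with $k$ edges of length $h$ satisfy the big bang condition and have $O_{ij}=1$.
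\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Lemma~\ref{lem:info}, consistency for a two-state chain does not depend on the prior. So (a) follows from Theorem~\ref{thm:perc}(c). The ``if'' half of (b) is Theorem~\ref{thm:perc}(a). The ``only if'' half of (c) follows from Theorem~\ref{thm:perc}(b) and Lemma~\ref{lem:info}. The two remaining halves follow from (a) with $q=\beta/4$.
\end{proof}

\subsection{The weighted criterion}

Fix $i\ne j$, drop these two indices from $O$, $B$ and $N^\epsilon$, and put $\bar q=q_i+q_j$. By Lemma~\ref{lem:info}, Theorem~\ref{thm:main}(c) follows from the next two propositions. The first holds for every chain. It is a version of Kakutani's criterion~\cite{Kakutani} for product measures.

\begin{prop}[Sufficiency]
For every tree and every $\epsilon>0$, we have $O(T)\le\bar q\epsilon+e^{-N^\epsilon(T)}$.
\end{prop}

\begin{proof}
If a leaf has depth at most $\epsilon$, its state alone shows that $O(T)\le\bar q\epsilon$. Otherwise take a stem of length at most $\epsilon$, and insert vertices where its branches are attached. With $\P^i$-probability at least $1-q_i\epsilon$, all vertices of the stem are in state $i$. Given this, the leaf states have the product law $\bigotimes_{T'}\cL^i_{T'}$ over the branches $T'$. The same holds for $j$. The optimal test between the two product laws has total error at most $\prod_{T'}B(T')\le\exp(-\sum_{T'}(1-B(T')))$. Apply this test on $T$ and optimize over the stem.
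\end{proof}

\begin{prop}[Necessity]
Suppose $q_{ij}>0$. For every integer $m\ge0$ and all sufficiently small $\epsilon>0$, there is $b_m(\epsilon)>0$ such that $N^\epsilon(T)\le m/2$ implies $B(T)\ge b_m(\epsilon)$.
\end{prop}

\begin{proof}
There are $\mu>0$ and $\epsilon_0\in(0,1/\bar q]$ such that $p_{ij}(t)\wedge p_{jj}(t)\ge\mu t$ for $t\le\epsilon_0$. Let $e=(v,w)$ be an edge with $\ell_e\le\epsilon_0$, and let $c(l,l')$ be a maximal coupling of $\bp^i(\ell_e)$ and $\bp^j(\ell_e)$. Its diagonal has mass at least $\mu\ell_e$, and $c(i,j)\ge1-\bar q\ell_e$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:B-edge}
B(T_e)\ge\sum_{l,l'}c(l,l')B_{ll'}(T_w)\ge(1-\bar q\ell_e)\bigl(B(T_w)+\mu\ell_e\bigr).
\end{equation}

We argue by induction on $m$, for all $\epsilon\le\epsilon_0$ at once. Suppose $N^\epsilon(T)\le m/2$. In particular, all leaves are deeper than $\epsilon$. Call a tree \emph{heavy} if its value of $B$ is less than $1/2$, and \emph{light} otherwise. Start at the root. As long as exactly one edge $e$ out of the current vertex has $T_e$ heavy, move along that edge. Stop in any case on reaching depth $\epsilon/2$, inserting a vertex if needed. Let $v$ be the final vertex and let $S$ be the path from $\rho$ to $v$.

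The path $S$ is a stem, and all its branches attached above $v$ are light. Since $1-z\ge4^{-z}$ on $[0,1/2]$, the product of $B$ over all light branches of $S$ is at least $2^{-m}$. Let $\lambda$ be the product over the branches attached above $v$. Iterating~\eqref{eq:B-edge} along $S$, and using $\prod_{e\in S}(1-\bar q\ell_e)\ge1/2$, we get
\[
B(T)\ge\tfrac12\lambda\bigl(B(T_v)+\mu\ell_v\bigr).
\]
There are three cases.
\begin{itemize}
\item If $\ell_v=\epsilon/2$, then $B(T)\ge2^{-m-2}\mu\epsilon$.
\item If no heavy branch is attached at $v$, then $B(T)\ge2^{-m-1}$.
\item Otherwise at least two, and at most $m$, heavy branches are attached at $v$. This case cannot occur for $m=0$. Let $T'$ be one of them. A stem of $T'$ of length at most $\epsilon/2$, together with $S$, forms a stem of $T$ of length at most $\epsilon$, which still has another heavy branch at $v$. Hence $N^{\epsilon/2}(T')\le(m-1)/2$. By induction, $B(T)\ge2^{-m-1}b_{m-1}(\epsilon/2)^m$.
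\end{itemize}
Let $b_m(\epsilon)$ be the smallest of the applicable bounds.
\end{proof}

\section{Failure of initial-state identifiability}\label{sec:ident}

We prove Theorem~\ref{thm:counter} in three steps. We first build a chain that annihilates a signed measure in finite time. A change of coordinates then turns this measure into a difference of two point masses. That change creates negative rates, which we remove by adding jumps that do not depend on the current state. Measures are row vectors in $\ell^1$.

\subsection{A signed measure that vanishes}

We use long paths of fast states as nearly deterministic delays. This device is classical; see, e.g.,~\cite{Kingman}.

\begin{lemma}[Nontrivial kernel]\label{lem:kernel}
There are a chain $\bP^0_t$ on a countable set $I$, whose trajectories make only finitely many jumps, and a nonzero $\bv\in\ell^1(I)$ such that $\bv\bP^0_1=0$.
\end{lemma}

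\begin{proof}
Let $t_n=1-2^{-n-1}$. We construct finite sets $I_0\subset I_1\subset\cdots$, none of which the chain can leave, and vectors $\bv_n$ supported on $I_n$, such that
\begin{equation}\label{eq:residual}
\|\bv_n\bP^0_{t_n}\|_1\le2^{-n}.
\end{equation}
Let $I_0$ consist of one absorbing state $o$, and let $\bv_0=\delta_o$.

Given stage $n$, write $\bv_n\bP^0_{t_n}=\sum_{l\in I_n}r_l\delta_l$. For each $l\in I_n$, add $N$ new states forming a directed path $l^N\to l^{N-1}\to\cdots\to l^1\to l$, in which every jump has rate $N/t_n$. The rates out of $I_n$ are unchanged. This defines $I_{n+1}$. Put
\[
\bv_{n+1}=\bv_n-\sum_{l\in I_n}r_l\,\delta_{l^N}.
\]
Then
\[
\bv_{n+1}\bP^0_{t_{n+1}}=\sum_{l\in I_n}r_l\bigl(\delta_l\bP^0_{t_{n+1}-t_n}-\delta_{l^N}\bP^0_{t_{n+1}}\bigr).
\]
The travel time from $l^N$ to $l$ has mean $t_n<t_{n+1}$ and variance $t_n^2/N$. The map $t\mapsto\delta_l\bP^0_t$ is continuous in $\ell^1$ and does not depend on $N$. By the strong Markov property, each term of the finite sum therefore tends to $0$ in $\ell^1$ as $N\to\infty$. Choose $N$ so that~\eqref{eq:residual} holds at stage $n+1$.

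Let $I=\bigcup_nI_n$. From every state the chain reaches $o$ in finitely many jumps. Since $\|\bv_{n+1}-\bv_n\|_1\le2^{-n}$, the vectors $\bv_n$ converge in $\ell^1$ to some $\bv$, whose coordinate at $o$ is $1$. Finally, $\bP^0_t$ is a contraction, so $\|\bv\bP^0_1\|_1=\lim_n\|\bv_n\bP^0_1\|_1=0$ by~\eqref{eq:residual}.
\end{proof}

\subsection{Passing to point masses}

Add two absorbing states $a,b$, and let $\cS=I\cup\{a,b\}$. Then $\bP^0_t$ is a strongly continuous semigroup on $\ell^1(\cS)$. Let $G$ be its generator. We use the following standard facts~\cite[Chapters II and III]{EN}.
\begin{itemize}
\item For $\mathbf y\in\ell^1$, the vector $\int_0^1\mathbf y\bP^0_s\,ds$ lies in the domain of $G$, and $G$ maps it to $\mathbf y\bP^0_1-\mathbf y$.
\item If $A$ is a bounded operator, then $G+A$, with the same domain, generates a strongly continuous semigroup, given by the Dyson--Phillips series.
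\item The orbit of a vector in the domain of a generator is the unique continuously differentiable solution, with values in that domain, of the corresponding initial value problem.
\end{itemize}

\begin{lemma}[Change of coordinates]\label{lem:conj}
There is a matrix $A$ with at most two nonzero rows, each in $\ell^1$ and summing to zero, and a continuously differentiable curve $\bx(t)$ in $\ell^1$, with values in the domain of $G$, such that
\[
\bx'=\bx(G+A),\qquad\bx(0)=\delta_a-\delta_b,\qquad\bx(t)=0\ \text{ for }t\ge1.
\]
The coordinates of $\bx(t)$ sum to zero for all $t$.
\end{lemma}

\begin{proof}
Take $\bv$ from Lemma~\ref{lem:kernel}. Its coordinates sum to zero, since $\bv\bP^0_1=0$. Put
\[
\bw(t)=\int_t^\infty\bv\bP^0_s\,ds,\qquad\bz=\int_0^1\bw(t)\,dt.
\]
Then $\bw(t)=\bw(0)\bP^0_t$ is supported on $I$, vanishes for $t\ge1$, and satisfies $\bw'=\bw G$. Moreover $\bw(0)G=-\bv$ and $\bz G=-\bw(0)$. Since $\bv\ne0$, it follows that $\bz\ne0$. Choose $l\in I$ with $z_l\ne0$, and define
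\[
f(t)=\frac1{z_l}\int_t^\infty w_l(s)\,ds,\qquad\bd=\delta_a-\delta_b-\bw(0),\qquad\bx(t)=\bw(t)+f(t)\,\bd.
\]
We have $f(0)=1$ and $f(t)=0$ for $t\ge1$, so $\bx$ takes the required values. The coordinates of $\bw(t)$, $\bd$ and $\bx(t)$ sum to zero. Since $\bd G=\bv$,
\[
\bx'-\bx G=f'\bd-f\bv.
\]
Both coefficients are fixed linear functions of $\bx$. Indeed $x_a=f$ and $x_l=w_l+fd_l$, so that
\[
f=x_a,\qquad f'=-\frac{w_l}{z_l}=\frac{d_lx_a-x_l}{z_l}.
\]
Thus $\bx'=\bx(G+A)$, where row $a$ of $A$ is $(d_l/z_l)\bd-\bv$, row $l$ is $-\bd/z_l$, and the other rows are zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Choose summable numbers $m_j>2\sup_i|A_{ij}|$. This is possible because $A$ has at most two nonzero rows, both in $\ell^1$. Let $r=\sum_jm_j$ and
\[
K_{ij}=\frac{m_j+A_{ij}}{r}.
\]
Then $K$ is a stochastic matrix with $K_{ij}\ge m_j/(2r)>0$.

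Let $\bP_t$ be the chain that follows $\bP^0_t$ and, at the times of an independent Poisson process of rate $r$, makes a step according to $K$. It makes finitely many jumps between consecutive Poisson times, so it is nonexplosive. Its $Q$-matrix is that of $\bP^0_t$ plus $r(K-\mathrm{Id})$, which is stable and conservative. From every other state it jumps to $j$ at rate at least $m_j/2$. So all off-diagonal rates are positive, and the chain is positive recurrent.

Conditioning on the Poisson times expresses $\bP_t$ as the Dyson--Phillips series for the perturbation $rK$ of $G-r\,\mathrm{Id}$. Hence the generator of $\bP_t$ is $G+r(K-\mathrm{Id})$. The coordinates of $\bx(t)$ sum to zero, so $r\,\bx(t)K=\bx(t)A$. By Lemma~\ref{lem:conj}, the curve $\mathbf y(t)=e^{-rt}\bx(t)$ therefore solves
\[
\mathbf y'=\mathbf y\bigl(G+r(K-\mathrm{Id})\bigr),\qquad\mathbf y(0)=\delta_a-\delta_b.
\]
By uniqueness,
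\[
\bp^a(t)-\bp^b(t)=e^{-rt}\bx(t),
\]
which vanishes for $t\ge1$. Thus $0<\tau_{ab}\le1$. Multiplying all rates by $\tau_{ab}/\tau$ gives the required chain.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} E.~Abbe and E.~Boix-Adser\`a. An information-percolation bound for spin synchronization on general graphs. \emph{Ann. Appl. Probab.} 30, 2020.

\bibitem{Anderson} W.~J. Anderson. \emph{Continuous-Time Markov Chains}. Springer, 1991.

\bibitem{EN} K.-J. Engel and R.~Nagel. \emph{One-Parameter Semigroups for Linear Evolution Equations}. Springer, 2000.

\bibitem{EKPS} W.~Evans, C.~Kenyon, Y.~Peres and L.~J. Schulman. Broadcasting on trees and the Ising model. \emph{Ann. Appl. Probab.} 10, 2000.

\bibitem{FR} W.-T. Fan and S.~Roch. Necessary and sufficient conditions for consistent root reconstruction in Markov models on trees. \emph{Electron. J. Probab.} 23, 2018. Numbering follows arXiv:1707.05702.

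\bibitem{GS} O.~Gascuel and M.~Steel. Inferring ancestral sequences in taxon-rich phylogenies. \emph{Math. Biosci.} 227, 2010.

\bibitem{HD} L.~S.~T. Ho and V.~Dinh. When can we reconstruct the ancestral state? A unified theory. arXiv:2111.07445, 2021.

\bibitem{Kakutani} S.~Kakutani. On equivalence of infinite product measures. \emph{Ann. of Math.} 49, 1948.

\bibitem{Kingman} J.~F.~C. Kingman. \emph{Regenerative Phenomena}. Wiley, 1972.

\bibitem{KL} D.~Kmita and C.~Lizama. A proof of Kendall's Markov group conjecture. arXiv:2612.11188, 2026.

\bibitem{Lyons} R.~Lyons. Random walks, capacity and percolation on trees. \emph{Ann. Probab.} 20, 1992.

\bibitem{Marchal} P.~Marchal. The best bounds in a theorem of Russell Lyons. \emph{Electron. Commun. Probab.} 3, 1998.

\bibitem{MS} E.~Mossel and M.~Steel. How much can evolved characters tell us about the tree that generated them? arXiv:q-bio/0406048, 2004.

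\bibitem{PP} R.~Pemantle and Y.~Peres. The critical Ising model on trees, concave recursions and nonlinear capacity. \emph{Ann. Probab.} 38, 2010.

\bibitem{Pinelis} I.~Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} 22, 1994.

\bibitem{PW} Y.~Polyanskiy and Y.~Wu. Application of the information-percolation method to reconstruction problems on graphs. \emph{Math. Stat. Learn.} 2, 2019.

\bibitem{Sly} A.~Sly. Reconstruction for the Potts model. \emph{Ann. Probab.} 39, 2011.

\bibitem{TKF} J.~L. Thorne, H.~Kishino and J.~Felsenstein. An evolutionary model for maximum likelihood alignment of DNA sequences. \emph{J. Mol. Evol.} 33, 1991.

\bibitem{Vu} N.~L. Vu, T.~P. Nguyen, B.~T. Nguyen, V.~Dinh and L.~S.~T. Ho. When can we reconstruct the ancestral state? Beyond Brownian motion. arXiv:2207.12897, 2022.

\end{thebibliography}
\end{document}
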